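\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{mainThm}{Theorem}
\newtheorem*{IntroThm}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ddb}{\partial_\tau\partial_{\bar\tau}}

\title{On equality in the Arakelov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Arakelov inequality for a semistable family of complex projective manifolds over a curve is strict for every subsheaf of rank at least two of a pluricanonical direct image. No assumption is made on the fibres or on their pluricanonical maps. A subsheaf of rank one can attain the bound, and we show that it then comes from a bicanonical form, as happens for Teichm\"uller curves. The proofs use the cyclic covers of Viehweg and Zuo. The new step is to move the branch divisor in a pencil and to let two of its members collide, which produces a variation of Hodge structure whose monodromy is too large for its weight. We deduce sharp bounds for the multiplicities with which the uniformising local system and its top symmetric power occur in the cohomology of a smooth projective family.
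\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $B$ be a smooth connected projective curve over $\C$ and let $S \subset B$ be a finite set such that
\[
 d:=\deg \Omega^1_B(\log S)>0.
\]
Let $f:X \to B$ be a semistable family of connected projective manifolds of dimension $n \ge 1$, smooth over $U=B \setminus S$. Write $\mu(E)=\deg E/\operatorname{rank} E$ for the slope of a vector bundle $E$ on $B$. The Arakelov inequality for such a family reads as follows.

\begin{IntroThm}[Viehweg--Zuo \cite{VZ06}, M\"oller--Viehweg--Zuo \cite{MVZ}]
For $\nu \ge 1$, every nonzero subsheaf $E \subset f_*\omega_{X/B}^{\nu}$ satisfies $\mu(E) \le n\nu d/2$.
\end{IntroThm}

M\"oller, Viehweg and Zuo raised the question of when this inequality is strict. We show that it is always strict in rank at least two, and we describe what happens in rank one.

\subsection{Main results}
Let $F$ denote a general fibre of $f$.

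\begin{mainThm} \label{Thm:Strict}
If $E \subset f_*\omega_{X/B}^{\nu}$ has rank at least two, then $\mu(E)<n\nu d/2$. In particular
\[
 \mu(f_*\omega_{X/B}^{\nu})<\frac{n\nu}{2}\deg \Omega^1_B(\log S)
\]
whenever $h^0(F,\omega_F^{\nu}) \ge 2$.
\end{mainThm}

The condition on the rank cannot be dropped in any dimension, since fibre powers of a universal elliptic curve give equality.

For families of curves of genus at least two, strictness for $f_*\omega_{X/B}$ is due to Tan \cite{Tan}. Viehweg and Zuo \cite{VZ06} proved strictness for subvariations of Hodge structure of rank greater than two in a family of curves, and obtained a similar result for $n$-folds when the $(n,0)$-part defines a birational map on $F$. Lu, Yang and Zuo \cite{LYZ} proved the displayed inequality when $F$ is of general type and $|\nu K_F|$ is birational, which answered the question of \cite{MVZ} in that case. Theorem \ref{Thm:Strict} covers every $\nu$ and every Kodaira dimension, and it applies to linear systems that are only pencils.

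When $n=\nu=1$, M\"oller \cite{Moller} showed that a line subbundle attaining the bound characterises the Teichm\"uller curves generated by abelian differentials. General Teichm\"uller curves are generated by quadratic differentials. Our second result says that differentials of higher order give nothing new, in any dimension.

\begin{mainThm} \label{Thm:Bicanonical}
Suppose that $M \subset f_*\omega_{X/B}^{\nu}$ is an invertible subsheaf of degree $n\nu d/2$. Then $f_*\omega_{X/B}^{2}$ has a unique invertible subsheaf $Q$ of degree $nd$, and $M^2=Q^{\nu}$ inside $f_*\omega_{X/B}^{2\nu}$.
\end{mainThm}

For example, if $h^0(F,\omega_F^2)=0$, then the Arakelov inequality is strict for all $\nu$ and all $E$.

\subsection{One-forms and monodromy}
Let $\Delta=f^{-1}(S)$. In the body of the paper we replace $\omega_{X/B}$ by any invertible subsheaf of $\Omega^p_{X/B}(\log \Delta)$, and we allow non-reduced fibres, see Theorem \ref{Thm:General}. This generality gives the following result.

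\begin{mainThm} \label{Thm:OneForms}
Let $E \subset f_*\Omega^1_{X/B}(\log \Delta)$ be a subsheaf of slope $d/2$. Then the evaluation map $f^*E \to \Omega^1_{X/B}(\log \Delta)$ is injective. In particular $E$ has rank at most $n$.
\end{mainThm}

Here $d/2$ is the largest possible slope. Thus if the relative Albanese variety attains the Arakelov bound, then the Albanese map of $F$ is surjective.

Let $\V$ be a local system of rank two on $U$ obtained by lifting the uniformising representation to $\operatorname{SL}_2(\mathbb{R})$. Theorems \ref{Thm:Strict} and \ref{Thm:OneForms} imply that, in any smooth projective family of connected $n$-folds over $U$, the local system $\Sym^n\V$ occurs at most once in degree $n$ and $\V$ occurs at most $n$ times in degree one. See Corollary \ref{Cor:Monodromy}.

\subsection{A sketch of the proof of Theorem \ref{Thm:Strict}}
Suppose that equality holds and that $E$ has rank at least two. After passing to a fibre power, we may assume that $n$ is even and that there are two independent sections $\alpha,\beta$ of $(\omega_{X/B} \otimes f^*N^{-1})^{\nu}$, where $N$ is a line bundle of degree $nd/2$. Put $h=\alpha/\beta$. For $c_1,c_2 \in \C$, the expression
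\[
 \eta=\bigl((h-c_1)(h-c_2)\bigr)^{1/2\nu}\,\beta^{1/\nu}
\]
is a holomorphic relative $n$-form on a cover of $X$. This cover may have new singular fibres, but Viehweg and Zuo \cite{VZ01, VZ06} observed that the iterated Higgs field of $\eta$ has no poles there. Because $N$ has extremal degree, a maximum principle then forces all periods of $\eta$ to be polynomials of degree at most $n$ in the uniformising coordinate $\tau$ of $U$.

Now let $c_1$ and $c_2$ tend to a general point $c$. The leading terms of the periods that vanish in this limit are the periods of the $(n-1)$-form $\beta^{1/\nu}/dh$ on the fibres of $h^{-1}(c) \to B$. These are therefore also polynomials of degree at most $n$ in $\tau$. The monodromy group of $U$ acts irreducibly on such polynomials, so a unitary twist of $\Sym^n\V$ occurs in cohomology of degree $n-1$. This is impossible, since its Hodge filtration has $n+1$ steps.

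\subsection{Outline}
Section \ref{Sec:Log} fixes notation, carries out the reduction to fibre powers and states the results from Hodge theory that we need. In Section \ref{Sec:Roots} we determine the periods of a root of an extremal form. In Section \ref{Sec:Pencils} we show that extremal forms cannot move in a pencil. Section \ref{Sec:Proofs} contains the proofs of the three theorems and the application to monodromy.

\section{Logarithmic families} \label{Sec:Log}
Fibre powers of semistable families are singular, so it is convenient to work with a slightly larger class of families. In this section we introduce this class and recall the properties of its Hodge bundles. From now on we write $\Omega=\Omega^1_B(\log S)$.

\subsection{Relative logarithmic forms}
A \emph{logarithmic family} is a surjective morphism $f:X \to B$ with connected fibres from a smooth projective variety, such that $f$ is smooth over $U$ and $\Delta=f^{-1}(S)_{\mathrm{red}}$ has simple normal crossings. The sheaves
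\[
 \Omega^j_f:=\textstyle\bigwedge^j\bigl(\Omega^1_X(\log \Delta)/f^*\Omega\bigr)
\]
are locally free. They do not change if we add finitely many points to $S$. We call $f$ \emph{semistable} if its fibres are reduced. In that case $\Omega^n_f=\omega_{X/B}$, where $n$ is the relative dimension.

\subsubsection{Fibre powers}
For $m \ge 1$, resolution of singularities gives a logarithmic family $X^{[m]} \to B$ which agrees over $U$ with the $m$-th fibre power of $X$, and on which the projections $\mathrm{pr}_i$ extend to morphisms $X^{[m]} \to X$. Logarithmic forms pull back along these morphisms. The next lemma is a variant of Viehweg's fibre product trick, which is used in the same way in \cite{MVZ} to produce the section $\beta$.

\begin{Lem} \label{Lem:Products}
Let $p \ge 1$, let $\cL \subset \Omega^p_f$ be an invertible subsheaf and let $E \subset f_*\cL^{\nu}$ have rank $r \ge 1$. Put $m=2\nu r$, let $f':X' \to B$ be the family $X^{[m]}$, and set
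\[
 \cL'=\textstyle\bigotimes_{i=1}^m \mathrm{pr}_i^*\cL \subset \Omega^{pm}_{f'}, \qquad N=(\det E)^2.
\]
Then $(\cL' \otimes f'^*N^{-1})^{\nu}$ has a nonzero section $\beta$. If $r \ge 2$, it has a second section $\alpha$ such that $\alpha/\beta$ is nonconstant on a general fibre. Moreover
\begin{equation} \label{Eq:Degrees}
 \deg N-pmd/2=2r\bigl(\mu(E)-p\nu d/2\bigr).
\end{equation}
\end{Lem}
\begin{proof}
The inclusion of $\cL'$ is given by the wedge product. For a local basis $e_1,\dots,e_r$ of $E$, consider the determinant $\det(e_i(x_j))$ of the values at $r$ points $x_1,\dots,x_r$ of a fibre. It is not identically zero on $F^r$ for a general fibre $F$, because the $e_i$ are linearly independent sections on $F$. Divide the $m$ coordinates into $2\nu$ consecutive blocks of length $r$, and let $\beta$ be the product of the determinants of the blocks. This is a global section of $\cL'^{\nu} \otimes f'^*(\det E)^{-2\nu}$.

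If $r \ge 2$, define $\alpha$ in the same way after interchanging $x_1$ and $x_{r+1}$. On $F^m$ the section $\beta$ vanishes identically along $x_1=x_2$ and the section $\alpha$ does not, so they are not proportional. Formula \eqref{Eq:Degrees} is immediate.
\end{proof}

\subsection{Hodge bundles} \label{Sec:Hodge}
Let $g:Z \to B$ be a surjective morphism from a smooth connected projective variety; its fibres need not be connected. Let $T \supset S$ be a finite set such that $g$ is smooth over $B \setminus T$, and suppose that $\Pi=g^{-1}(T)_{\mathrm{red}}$ has simple normal crossings. Define $\Omega^j_g$ as above, using $T$ and $\Pi$. Fix an integer $p$ and put
\[
 \cH^{p-q,q}=R^qg_*\Omega^{p-q}_g, \qquad \cH=\textstyle\bigoplus_q \cH^{p-q,q}.
\]
Over $B \setminus T$ these are the Hodge bundles of the variation of Hodge structure $R^pg_*\C$, which we polarise using an ample class on $Z$. We will use the following standard results.

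\subsubsection{The Higgs field} \label{Sec:Higgs}
The sheaves $\cH^{p-q,q}$ are locally free, and they are the graded pieces of Deligne's extension of $R^pg_*\C$ with residue eigenvalues in $[0,1)$, see \cite{Steenbrink}. Up to sign, the Higgs field
\[
 \theta:\cH^{p-q,q} \to \cH^{p-q-1,q+1} \otimes \Omega^1_B(\log T)
\]
is the connecting homomorphism, for $j=p-q$, of the exact sequence
\begin{equation} \label{Eq:SequenceZ}
 0 \to g^*\Omega^1_B(\log T) \otimes \Omega^{j-1}_g \to \Omega^j_Z(\log \Pi) \to \Omega^j_g \to 0,
\end{equation}
see \cite{KatzOda}.

\subsubsection{Norm estimates} \label{Sec:Norms}
Let $t$ be a coordinate at a point of $T$. By \cite{Schmid}, a local section of $\cH$ has Hodge norm $O(|\log|t||^k)$ for some $k$. Conversely, a holomorphic section of $\cH^{p,0}$ on the punctured disc that satisfies such a bound extends across $t=0$.

\subsubsection{Curvature}
The Hodge decomposition identifies $\cH$ over $B \setminus T$ with the $C^\infty$ bundle underlying $R^pg_*\C$. The flat connection becomes $\nabla=D+\theta+\theta^*$, where $D$ is the Chern connection of the Hodge metric. In a local coordinate $\tau$ put $\vartheta=\theta(\partial_\tau)$. Let $G \subset \cH$ be a holomorphic subbundle, let $u$ be a holomorphic frame of $\det G$, and let $A:G \to G^{\perp}$ be induced by $D_{\partial_\tau}$. Griffiths' curvature formula \cite{Griffiths} gives
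\begin{equation} \label{Eq:Curvature}
 \ddb \log \|u\|^2=\|A\|^2+\|\vartheta^*|_G\|^2-\|\vartheta|_G\|^2,
\end{equation}
with Hilbert--Schmidt norms on the right. If $G$ is $\vartheta$-stable, the right hand side equals $\|A\|^2+\|A'\|^2$, where $A':G \to G^{\perp}$ is induced by $\vartheta^*$.

\subsubsection{Semisimplicity} \label{Sec:Deligne}
A polarisable complex variation of Hodge structure on a smooth algebraic curve has the form $\bigoplus_i \mathbb{W}_i \otimes W_i$. Here the $W_i$ are complex Hodge structures and the $\mathbb{W}_i$ are polarisable variations whose local systems are irreducible and pairwise non-isomorphic. An irreducible local system underlies at most one polarisable complex variation, up to a shift of the indices. See \cite[1.12, Prop.~1.13]{Deligne}.

\section{Roots of extremal forms} \label{Sec:Roots}
In this section we analyse the case of equality in the argument of Viehweg and Zuo \cite{VZ06}. The principle that equality produces a symmetric power of the uniformising variation is due to them, see also \cite{VZ04}. We need a precise statement about periods on an arbitrary cover, and so we give a complete proof.

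\subsection{Polynomial periods} \label{Sec:Setup}
Throughout Sections \ref{Sec:Roots} and \ref{Sec:Pencils} we fix a logarithmic family $f:X \to B$, an \emph{even} integer $p \ge 2$, an invertible subsheaf $\cL \subset \Omega^p_f$ and a line bundle $N$ on $B$. We put $\cA=\cL \otimes f^*N^{-1}$.

Write $U=\Gamma \backslash \HH$, where $\Gamma \subset \operatorname{PSL}_2(\mathbb{R})$ is a torsion-free lattice. Let $\tau$ be the coordinate on the upper half plane $\HH$ and let $y=\operatorname{Im}\tau$. If $\deg N=pd/2$, then $N=\Omega^{p/2} \otimes P$, where $P$ has degree zero and thus carries a flat unitary connection. In this case we trivialise the pullback of $N$ to $\HH$ by
\[
 \mathbf{n}=(d\tau)^{p/2} \otimes \mathbf{e},
\]
where $\mathbf{e}$ is a flat frame of norm one for the pullback of $P$.

Let $\pi:Z \to X$ be a generically finite surjective morphism from a smooth connected projective variety, and let $s$ be a nonzero section of $\pi^*\cA$. Put $g=f \circ \pi$. After blowing up inside finitely many fibres, we can choose $T$ as in Section \ref{Sec:Hodge}. Pullback of forms gives an injection $\pi^*\cL \to \Omega^p_g$, so $s$ defines a nonzero map
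\[
 \eta:N \to \cH^{p,0}.
\]
When $\deg N=pd/2$, we put $u_q=\vartheta^q(\eta(\mathbf{n}))$. This is a holomorphic section of $\cH^{p-q,q}$ over the preimage of $B \setminus T$ in $\HH$.

\begin{Prop} \label{Prop:Roots}
We have $\deg N \le pd/2$. If equality holds, then:
\begin{enumerate}
 \item for $0 \le q \le p$, the function $\|u_q\|^2/y^{p-2q}$ is a positive constant, and the line bundle spanned by $u_q$ is preserved by $D$;
 \item $\nabla_{\partial_\tau}^{p+1}u_0=0$. In other words, every period of $\eta(\mathbf{n})$ is a polynomial in $\tau$ of degree at most $p$.
\end{enumerate}
\end{Prop}

\subsection{The iterated Higgs field}
The following lemma is the basic observation of \cite{VZ01}. Its point is that $\Omega$ has poles only along $S$, and not along the larger set $T$.

\begin{Lem} \label{Lem:NoPoles}
For every $q \ge 0$, the map $\theta^q \circ \eta$ factors through a morphism $N \to \cH^{p-q,q} \otimes \Omega^{\otimes q}$ of sheaves on $B$.
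\end{Lem}
\begin{proof}
Tensor the exact sequence
\[
 0 \to f^*\Omega \otimes \Omega^{j-1}_f \to \Omega^j_X(\log \Delta) \to \Omega^j_f \to 0
\]
with $\cA^{-1}$. Writing $\mathcal{F}^q=R^qf_*(\Omega^{p-q}_f \otimes \cA^{-1})$, we obtain connecting maps $\mathcal{F}^q \to \mathcal{F}^{q+1} \otimes \Omega$. Pulling back forms and multiplying by $s$ maps the pullback of the tensored sequence to \eqref{Eq:SequenceZ}. By Section \ref{Sec:Higgs}, the induced maps $\mathcal{F}^q \to \cH^{p-q,q}$ carry these connecting maps to $\theta$, up to sign. Finally $\eta$ is the composition $N \to \mathcal{F}^0 \to \cH^{p,0}$, where the first map comes from $f^*N=\cL \otimes \cA^{-1} \subset \Omega^p_f \otimes \cA^{-1}$.
\end{proof}

We will also use the following form of the maximum principle.

\begin{Lem} \label{Lem:Liouville}
Let $w \not\equiv -\infty$ be a subharmonic function on $B \setminus T$ such that $w \le C\log|\log|t||$ near each point of $T$, for some constant $C$. Then $w$ is a finite constant.
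\end{Lem}
\begin{proof}
For $\delta>0$ the function $w+\delta\log|t|$ tends to $-\infty$ at $t=0$. On a small disc it is therefore bounded by its maximum on the boundary. Letting $\delta \to 0$ shows that $w$ is bounded above near $T$, so it extends to a subharmonic function on the compact curve $B$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Roots}}
Suppose first that $\deg N=pd/2$. Put $b_q=(q+1)(p-q)$, so that
\[
 b_{-1}=b_p=0, \qquad b_q-b_{q-1}=p-2q.
\]
Define positive constants $a_0,\dots,a_p$ by $a_0=1$ and $a_{q+1}=a_qb_q/4$, and set
\[
 w_q=\log \frac{\|u_q\|^2}{a_q\,y^{p-2q}}.
\]
Up to a constant factor, $e^{w_q}$ is the squared norm of the map $N \otimes \Omega^{-q} \to \cH^{p-q,q}$ of Lemma \ref{Lem:NoPoles}, computed with the hyperbolic metric on $\Omega$ and the flat metric on $P$. Thus $w_q$ descends to $B \setminus T$. At a point of $S$, the generator $dt/t$ of $\Omega$ has hyperbolic norm comparable to $|\log|t||$. Hence Lemma \ref{Lem:NoPoles} and Section \ref{Sec:Norms} give
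\begin{equation} \label{Eq:Growth}
 w_q \le C\log|\log|t|| \quad \text{near every point of } T.
\end{equation}

\subsubsection{The subvariation generated by $\eta$}
Let $k \le p$ be the largest index with $u_k \not\equiv 0$, and put $w=w_0+\dots+w_k$. Away from their zeros, the sections $u_0,\dots,u_k$ form an orthogonal frame of a $\vartheta$-stable subbundle $G \subset \cH$. Since $\ddb\log y=-1/(4y^2)$, formula \eqref{Eq:Curvature} gives
\[
 \ddb w=\|A\|^2+\|A'\|^2+\frac{(k+1)(p-k)}{4y^2}.
\]
At the zeros $w$ tends to $-\infty$, so $w$ is subharmonic on all of $B \setminus T$. By Lemma \ref{Lem:Liouville} it is a finite constant. Therefore $k=p$, no $u_q$ has a zero, and $A=A'=0$.

Thus $G$ is preserved by $D$ and by $\vartheta^*$. As $D$ respects the grading of $\cH$, it preserves the line spanned by each $u_q$.

\subsubsection{The metric} \label{Sec:Metric}
This step is the usual proof of uniqueness for harmonic metrics, cf.\ \cite{Simpson}. Applying \eqref{Eq:Curvature} to the line spanned by $u_q$ gives
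\[
 \ddb\log\|u_q\|^2=\frac{\|u_q\|^2}{\|u_{q-1}\|^2}-\frac{\|u_{q+1}\|^2}{\|u_q\|^2},
\]
where the first term is omitted for $q=0$ and the second for $q=p$. Equivalently $\ddb w_q=R_{q-1}-R_q$, where $R_{-1}=R_p=0$ and
\[
 R_q=\frac{b_q}{4y^2}\bigl(e^{w_{q+1}-w_q}-1\bigr) \qquad (0 \le q<p).
\]
Put $\Sigma=\sum_q e^{w_q}$. Since $\log\Sigma$ is a convex function of $(w_0,\dots,w_p)$, we have
\[
 \Sigma \cdot \ddb\log\Sigma \;\ge\; \sum_{q=0}^p e^{w_q}\,\ddb w_q
 =\sum_{q=0}^{p-1}\frac{b_q}{4y^2}\,e^{-w_q}\bigl(e^{w_{q+1}}-e^{w_q}\bigr)^2 \;\ge\; 0.
\]
By \eqref{Eq:Growth} and Lemma \ref{Lem:Liouville}, the function $\log\Sigma$ is constant. The displayed inequality then shows that all the $w_q$ are equal, and hence constant. This proves (1).

\subsubsection{The differential equation}
By (1) we have
\[
 D_{\partial_\tau}u_q=(\partial_\tau\log\|u_q\|^2)\,u_q=\frac{p-2q}{\tau-\bar\tau}\,u_q.
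\]
Since $\nabla_{\partial_\tau}=D_{\partial_\tau}+\vartheta$, it follows that
\[
 u_{q+1}=\Bigl(\nabla_{\partial_\tau}-\frac{p-2q}{\tau-\bar\tau}\Bigr)u_q, \qquad u_{p+1}=0.
\]
The composite of the scalar operators $\partial_\tau-(p-2q)/(\tau-\bar\tau)$, applied in the order $q=0,\dots,p$, multiplies $(\tau-\bar\tau)^j$ by $(\tau-\bar\tau)^{-p-1}\prod_{q=0}^p(j-p+q)$. It is a monic operator of order $p+1$ in $\partial_\tau$ that kills $(\tau-\bar\tau)^j$ for $0 \le j \le p$, and so it equals $\partial_\tau^{p+1}$. (This is Bol's identity.) Applying this in a flat frame proves (2).

\subsubsection{The inequality}
Finally suppose that $\deg N>pd/2$. Choose a nonzero effective divisor $\mathfrak{a}$ supported in $B \setminus T$ such that $\deg N(-\mathfrak{a})=pd/2$. Replace $N$ by $N(-\mathfrak{a})$ and multiply $s$ by the canonical section of $g^*\mathcal{O}(\mathfrak{a})$. The new section $u_0$ vanishes above $\mathfrak{a}$, which contradicts (1). \qed

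\section{Pencils of extremal forms} \label{Sec:Pencils}
The goal of this section is to show that $\cA$ has Iitaka dimension at most zero along the fibres when $N$ has extremal degree. We keep the notation of Section \ref{Sec:Setup} and \textbf{we assume that $\deg N=pd/2$}.

\subsection{Monodromy of polynomials}
Let $\mathbb{S}$ be the sheaf on $U$ of those holomorphic sections $\lambda$ of $N^{-1}$ for which $\lambda(\mathbf{n})$ is locally a polynomial in $\tau$ of degree at most $p$. An element $\gamma \in \Gamma$ multiplies $\mathbf{n}$ by $\chi(\gamma)\gamma'(\tau)^{p/2}$, where $\chi$ is a unitary character. So this condition does not depend on the choice of a local lift to $\HH$, and $\mathbb{S}$ is the tensor product of $\Sym^p\V$ with a unitary local system of rank one.

\begin{Lem} \label{Lem:Level}
Let $B' \subset U$ be a nonempty Zariski open subset and let $Y \to B'$ be smooth and projective. Then every morphism to $\mathbb{S}|_{B'}$ from the local system with fibres $H_{p-1}(Y_b,\C)$ is zero.
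\end{Lem}
\begin{proof}
The group $\pi_1(B')$ surjects onto $\Gamma$, which is Zariski dense in $\operatorname{PSL}_2$. Hence $\mathbb{S}|_{B'}$ is irreducible. It underlies a polarisable complex variation with $p+1$ nonzero Hodge bundles, because $\V$ underlies one with two. By Section \ref{Sec:Deligne}, any polarisable variation having $\mathbb{S}|_{B'}$ as a quotient local system has at least $p+1$ nonzero Hodge bundles. But $H_{p-1}(Y_b,\C)$ has at most $p$.
\end{proof}

\subsection{Colliding branch points}
We now apply Proposition \ref{Prop:Roots} to a family of covers. Their periods are Euler integrals, and we use the classical device of recovering the integrand by letting the two endpoints come together.

\begin{Prop} \label{Prop:NoPencil}
Let $\alpha,\beta \in H^0(X,\cA^{\nu})$ with $\beta \ne 0$. Then $\alpha/\beta$ is constant on a general fibre of $f$.
\end{Prop}
\begin{proof}
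Suppose that $h=\alpha/\beta$ is nonconstant on a general fibre. Choose a generically finite surjection $X_1 \to X$ from a smooth connected projective variety, such that $h$ becomes a morphism $X_1 \to \PP^1$ and $\beta=s_1^{\nu}$ for a section $s_1$ of the pullback of $\cA$. Let $f_1:X_1 \to B$ be the induced map. Where $f_1$ is smooth, $s_1$ defines a nonzero relative holomorphic $p$-form $\xi$ with values in $N^{-1}$. The morphism
\[
 \Phi=(f_1,h):X_1 \to B \times \PP^1
\]
is surjective, so it is smooth over a nonempty Zariski open subset $W \subset U \times \mathbb{A}^1$.

\smallskip
\emph{Step 1: the covers.} Let $c_1 \ne c_2$ lie in the image of $W$ in $\mathbb{A}^1$. Let $C \to \PP^1$ be the smooth projective curve with equation
\[
 z^{2\nu}=(x-c_1)(c_2-x).
\]
The divisor $h^{-1}(c_1)$ has a component of multiplicity one, so $X_1 \times_{\PP^1}C$ is integral. Let $Z$ be a resolution of it which is an isomorphism over the smooth locus. The rational section $s=zs_1$ of the pullback of $\cA$ to $Z$ satisfies
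\[
 s^{2\nu}=(\alpha-c_1\beta)(c_2\beta-\alpha),
\]
and it is therefore regular. So Proposition \ref{Prop:Roots} applies to the form $\eta=z\xi$. Outside finitely many fibres, the periods of $z\xi(\mathbf{n})$ are killed by $\partial_\tau^{p+1}$.

\smallskip
\emph{Step 2: a form on the fibres of $\Phi$.} Here we follow an argument of Bogomolov \cite{Bogomolov}. On a general fibre of $Z \to B$, both $\xi$ and $z\xi$ are holomorphic and hence closed. Thus $dz \wedge \xi=0$, and so $dh \wedge \xi=0$, as relative forms. Over $W$ we can therefore write
\[
 \xi=dh \wedge \psi
\]
for a unique holomorphic $(p-1)$-form $\psi$ along the fibres of $\Phi$, with values in $N^{-1}$. This form does not depend on $c_1$ and $c_2$.

Choose $(b_0,c) \in W$ such that $\psi$ is not identically zero on $Y_0=\Phi^{-1}(b_0,c)$. Since $Y_0$ is smooth and projective, the class of $\psi$ in $H^{p-1}(Y_0,\C)$ is nonzero. Choose a small bidisc $D_1 \times D_2 \subset W$ around $(b_0,c)$ and a lift of $D_1$ to $\HH$. By Ehresmann's theorem, $\Phi$ is differentiably trivial over this bidisc. For $\gamma \in H_{p-1}(Y_0,\C)$ we obtain a holomorphic function
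\[
 I_{\gamma}(\tau,x)=\int_{\gamma}\psi(\mathbf{n})
\]
on $D_1 \times D_2$.

\smallskip
\emph{Step 3: the limit.} Take $c_1=c-\epsilon$ and $c_2=c+\epsilon$ with $\epsilon>0$ small, and put $\zeta=e^{\pi i/\nu}$. The cover $C \to \PP^1$ is totally ramified over $c_1$ and $c_2$. Let $\delta$ be the closed loop on $C$ that runs from $c_1$ to $c_2$ along the segment on the sheet $z \ge 0$, and returns on the sheet obtained from it by multiplying $z$ by $\zeta$.

For all but finitely many $\tau \in D_1$, the trivialisation turns $\delta \times \gamma$ into a $p$-cycle on the fibre of $Z$ over $\tau$, whose homology class is locally constant in $\tau$. By Fubini's theorem,
\[
 \int_{\delta \times \gamma}z\,\xi(\mathbf{n})
 =(1-\zeta)\,\epsilon^{1+1/\nu}\int_{-1}^{1}(1-v^2)^{1/2\nu}\,I_{\gamma}(\tau,c+\epsilon v)\,dv.
\]
Since $\zeta \ne 1$, Step 1 gives
\[
 \int_{-1}^{1}(1-v^2)^{1/2\nu}\,(\partial_\tau^{p+1}I_{\gamma})(\tau,c+\epsilon v)\,dv=0.
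\]
By continuity this holds for every $\tau \in D_1$. Letting $\epsilon \to 0$, we find that
\begin{equation} \label{Eq:FibrePeriods}
 \partial_\tau^{p+1}I_{\gamma}(\tau,c)=0 \quad \text{for all } \gamma.
\end{equation}

\smallskip
\emph{Step 4: monodromy.} Let $B'=\{b \in U:(b,c) \in W\}$ and let $Y \to B'$ be the restriction of $\Phi$ to $B' \times \{c\}$. Integration of $\psi$ maps the local system with fibres $H_{p-1}(Y_b,\C)$ to the sheaf of holomorphic sections of $N^{-1}$. By \eqref{Eq:FibrePeriods} and analytic continuation, the image lies in $\mathbb{S}$. The map is nonzero by the choice of $(b_0,c)$, which contradicts Lemma \ref{Lem:Level}.
\end{proof}

\section{Proof of the main theorems} \label{Sec:Proofs}
In Section \ref{Sec:Strictness} we prove a general form of Theorem \ref{Thm:Strict}. We use it in Section \ref{Sec:RankOne} to prove Theorem \ref{Thm:Bicanonical}, and in Section \ref{Sec:Consequences} to prove Theorem \ref{Thm:OneForms} and the bounds on multiplicities.

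\subsection{Strictness} \label{Sec:Strictness}

\begin{Thm} \label{Thm:General}
Let $f:X \to B$ be a logarithmic family, let $p,\nu \ge 1$ and let $\cL \subset \Omega^p_f$ be an invertible subsheaf. Every nonzero subsheaf $E \subset f_*\cL^{\nu}$ satisfies $\mu(E) \le p\nu d/2$. If equality holds, then $E$ has rank one.
\end{Thm}
\begin{proof}
Take $X'$, $\cL'$, $N$ and $\beta$ as in Lemma \ref{Lem:Products}, and note that $pm$ is even. The section $\beta$ has a $\nu$-th root on some smooth projective generically finite cover of $X'$. So Proposition \ref{Prop:Roots} gives $\deg N \le pmd/2$, which is the required inequality by \eqref{Eq:Degrees}.

If equality holds, then $\deg N=pmd/2$. If moreover $E$ had rank at least two, the sections $\alpha$ and $\beta$ of Lemma \ref{Lem:Products} would contradict Proposition \ref{Prop:NoPencil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Strict}]
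Apply Theorem \ref{Thm:General} with $p=n$ and $\cL=\Omega^n_f=\omega_{X/B}$.
\end{proof}

\subsection{Extremal forms of rank one} \label{Sec:RankOne}
The idea is that duality attaches to an extremal root $\eta$ a second form $\eta'$, on which the covering group acts by the inverse character. Theorem \ref{Thm:General} forces the two forms to be proportional.

\begin{Lem} \label{Lem:Quadratic}
In the situation of Section \ref{Sec:Setup}, suppose that $p$ is the relative dimension of $f$, that $\cL=\Omega^p_f$ and that $\deg N=pd/2$. Let $\sigma$ be a nonzero section of $\cA^{\nu}$. Then the restriction of $\sigma^2$ to a general fibre is the $\nu$-th power of a bicanonical form.
\end{Lem}
\begin{proof}
Take the normalisation of $X$ in the field obtained by adjoining a $\nu$-th root $s$ of $\sigma$. It is a cyclic cover whose group $\boldsymbol{\mu}$ consists of $\nu$-th roots of unity, with $\zeta \in \boldsymbol{\mu}$ multiplying $s$ by $\zeta$. Let $Z$ be an equivariant resolution, chosen so that Section \ref{Sec:Hodge} applies to $g:Z \to B$. We obtain $\eta$ and $u_0,\dots,u_p$ as in Section \ref{Sec:Setup}, and $\zeta$ multiplies each of them by $\zeta$.

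By Proposition \ref{Prop:Roots}(1), over $B \setminus T$ the map $\theta^p\circ\eta$ identifies $N \otimes \Omega^{-p}$ with a $D$-stable line subbundle of $\cH^{0,p}$. The orthogonal projection $\cH^{0,p} \to N \otimes \Omega^{-p}$ is therefore holomorphic. The cup product identifies $\cH^{p,0}$ with the dual of $\cH^{0,p}$, isometrically up to a constant. So this projection defines a map
\[
 \eta':N' \to \cH^{p,0}, \qquad N'=\Omega^{\otimes p} \otimes N^{-1},
\]
over $B \setminus T$. Here $\deg N'=pd/2$, and $\zeta$ multiplies $\eta'$ by $\zeta^{-1}$. Again by Proposition \ref{Prop:Roots}(1), the map $\eta'$ has constant norm for the hyperbolic and flat metrics. It thus extends over $T$ by Section \ref{Sec:Norms}.

The quotient $\rho=\eta'/\eta$ is a nonzero rational section of $g^*(N \otimes N'^{-1})$, and $\zeta$ multiplies it by $\zeta^{-2}$. In particular $\rho^{\nu}$ descends to $X$. Consider a prime divisor of $X$ on which $\sigma$ does not vanish identically. Over its generic point the map $Z \to X$ is \'etale, so $\Omega^p_f$ pulls back to $\Omega^p_g$ and $\eta$ generates this sheaf. Hence $\rho^{\nu}$ has poles only along zeros of $\sigma$, and $\sigma^k\rho^{\nu}$ is regular for $k$ large.

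The sections $\sigma^k$ and $\sigma^k\rho^{\nu}$ define a map
\[
 N^{k\nu} \oplus \bigl(N^{(k-1)\nu} \otimes N'^{\nu}\bigr) \to f_*\cL^{k\nu}
\]
whose source has slope $pk\nu d/2$. By Theorem \ref{Thm:General} it is not injective. So $\rho^{\nu}$ is pulled back from $B$, and $\rho$ is a nonzero constant on each connected component of a general fibre of $g$. Every $\zeta$ stabilising such a component therefore satisfies $\zeta^2=1$. It follows that the restriction of $s^2$ to this component descends to the corresponding fibre of $f$. It is a bicanonical form whose $\nu$-th power is $\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Bicanonical}]
Let $\sigma$ be the section of $\omega_{X/B}^{\nu} \otimes f^*M^{-1}$ defined by $M$. Apply Lemma \ref{Lem:Quadratic} to $X^{[2\nu]}$, with $p=2\nu n$, $N=M^2$ and the section $\prod_i\mathrm{pr}_i^*\sigma$. Fixing general values for all coordinates but one, we see that $\sigma^2$ restricts on a general fibre $F$ of $f$ to the $\nu$-th power of a bicanonical form.

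Therefore the horizontal part of $2\operatorname{div}(\sigma)$ has the form $\nu H$, where $H$ is an effective divisor with $H|_F \in |2K_F|$. The sheaf
\[
 Q=f_*\bigl(\omega_{X/B}^2(-H)\bigr) \subset f_*\omega_{X/B}^2
\]
is invertible. Let $\kappa$ be the corresponding section of $\omega^2_{X/B} \otimes f^*Q^{-1}$. Its divisor has horizontal part $H$ and contains no whole fibre. The divisor of $\sigma$ contains no whole fibre either, since otherwise $M$ could be enlarged, contrary to the inequality in Theorem \ref{Thm:General}.

The quotient $\sigma^2/\kappa^{\nu}$ has vertical divisor, so it is the pullback of a rational section of $Q^{\nu} \otimes M^{-2}$. Let $a$ be the order of that section at a point $b \in B$. The fibre over $b$ is reduced, so each of its components $X_i$ satisfies
\[
 2\operatorname{ord}_{X_i}\sigma=\nu\operatorname{ord}_{X_i}\kappa+a.
\]
Taking the minimum over $i$ gives $a=0$. Thus $M^2=Q^{\nu}$, and in particular $\deg Q=nd$.

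Any invertible subsheaf of $f_*\omega^2_{X/B}$ of degree $nd$ is saturated, by the inequality. Two distinct ones would therefore span a subsheaf of rank two and slope $nd$, which Theorem \ref{Thm:Strict} excludes.
\end{proof}

\subsection{Consequences for one-forms and monodromy} \label{Sec:Consequences}

\begin{proof}[Proof of Theorem \ref{Thm:OneForms}]
We first recall why $E$ is semistable. Let $E' \subset E$ have rank $r' \ge 1$. Antisymmetrising the forms $\mathrm{pr}_1^*e_1 \wedge \dots \wedge \mathrm{pr}_{r'}^*e_{r'}$ embeds the pullback of $\det E'$ in the sheaf of relative logarithmic $r'$-forms on $X^{[r']}$. Theorem \ref{Thm:General} gives $\deg E' \le r'd/2$. So $E$ is semistable, and since we are in characteristic zero, so are its exterior powers.

Let $p \ge 1$ be the rank of the image of $f^*E \to \Omega^1_f$. The double dual of the $p$-th exterior power of this image is an invertible subsheaf $\cL \subset \Omega^p_f$. The image of $\bigwedge^pE \to f_*\cL$ is a nonzero quotient of a semistable bundle of slope $pd/2$. It thus has slope at least $pd/2$, and by Theorem \ref{Thm:General} it has rank one.

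On a general fibre $X_b$, evaluation of forms defines a rational map to the Grassmannian of $p$-dimensional quotients of $E_b$. We have just shown that its Pl\"ucker coordinates are proportional to each other, so this map is constant. Its constant kernel is a subspace of $E_b \subset H^0(X_b,\Omega^1_{X_b})$ of codimension $p$ whose elements vanish on a dense open set. This subspace is zero, and so $p=\operatorname{rank}E$.
\end{proof}

\begin{Cor} \label{Cor:Monodromy}
Let $\phi:Y \to U$ be a smooth projective morphism with connected fibres of dimension $n \ge 1$. Then
\[
 \dim\operatorname{Hom}(\Sym^n\V,\,R^n\phi_*\C) \le 1 \qquad \text{and} \qquad \dim\operatorname{Hom}(\V,\,R^1\phi_*\C) \le n,
\]
where the homomorphisms are taken in the category of local systems.
\end{Cor}
\begin{proof}
Neither dimension decreases when we pass to a connected finite \'etale cover of $U$. Since $U$ is hyperbolic, there are such covers whose ramification indices along $S$ are all divisible by any given integer. By semistable reduction \cite{KKMS}, we may therefore assume that $\phi$ extends to a semistable family $f:X \to B$ and that $\V$ has unipotent local monodromy. The canonical extension $L$ of the top Hodge bundle of $\V$ then satisfies $L^2 \simeq \Omega$.

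Let $p \in \{1,n\}$. By Section \ref{Sec:Deligne}, the $\Sym^p\V$-isotypic part of $R^p\phi_*\C$ is a subvariation $\Sym^p\V \otimes W_p$. As $\Sym^p\V$ already has $p+1$ nonzero Hodge bundles, the Hodge structure $W_p$ has a single type. Passing to canonical extensions gives an inclusion
\[
 L^p \otimes W_p \subset f_*\Omega^p_f,
\]
and $\deg L^p=pd/2$. Theorem \ref{Thm:Strict} gives $\dim W_n \le 1$, and Theorem \ref{Thm:OneForms} gives $\dim W_1 \le n$.
\end{proof}

Both bounds are attained by the $n$-th fibre power of the universal elliptic curve over a modular curve.

\end{document}
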